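\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\z}{\zeta}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Embedding theorems for Bergman spaces with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A^p_\om$ be the Bergman space of a planar domain induced by a weight, or a measure, about which nothing is assumed except that point evaluations are locally uniformly bounded. For all $0<p<q<\infty$ and $n\ge0$, we characterize the measures $\mu$ for which differentiation of order $n$ maps $A^p_\om$ into $L^q(\mu)$. It is enough to test on a finite-parameter family of functions that does not depend on $\mu$ and is obtained by maximizing geometric means over discs. The constants depend neither on the weight nor on the domain. For $p=2$ and $n=0$ we also give an explicit criterion in terms of the Bergman kernel. At $q=p$ the test is sufficient up to an arbitrarily small loss, and an example shows that the norm estimates fail there.
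\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the inequality
\begin{equation}\label{eq:main}
\left(\int_\Omega|f^{(n)}|^q\,d\mu\right)^{\frac1q}\le C\left(\int_\Omega|f|^p\,d\om\right)^{\frac1p},\quad f\in A^p_\om,
\end{equation}
for a weight $\om$ with no symmetry and no regularity. Here $\Omega$ is a domain in the plane, $n\in\N\cup\{0\}$, and the Bergman space $A^p_\om$ is formed by the analytic functions in $\Omega$ for which the right-hand side is finite. We determine the measures $\mu$ satisfying \eqref{eq:main} for all $0<p<q<\infty$. When $n=0$ they are called $q$-Carleson measures for $A^p_\om$.

For the Hardy spaces, the range $p<q$ goes back to Duren~\cite{Du}. The standard Bergman spaces of the unit disc $\D$ were treated in \cite{Ha,OP,Lu}, Bekoll\'e--Bonami weights in \cite{Co}, rapidly decreasing radial weights in \cite{PP}, and doubling translation invariant measures on a half-plane in \cite{JPP}. Pel\'aez and R\"atty\"a~\cite{PR} found geometric conditions, for all $p$, $q$ and $n$, when $\om$ is radial and $\int_r^1\om(s)\,ds$ is doubling. These results rely on a sub-mean value inequality or a maximal theorem, which bounds $f(z)$ in terms of a region of known shape. A general weight provides no such region. It may vanish on open sets or be singular along fractals, and $f(z)$ may be governed by mass lying far from $z$. Accordingly, the non-radial embedding theorems used in \cite{KR} or proved in \cite{FGHZ} carry regularity hypotheses.

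Throughout, $\om$ and $\mu$ are positive Borel measures on $\Omega$, finite on compact sets and without common atoms. The last condition is automatic if $\om$ is a weight, that is, absolutely continuous with respect to the area measure $dA$. We assume only that $A^p_\om\ne\{0\}$ and that its unit ball is uniformly bounded on compact subsets of $\Omega$.

Our test functions maximize the geometric mean
$$
G_S(f)=\exp\left(\frac1{|S|}\int_S\log|f|\,dA\right),
$$
where $|S|$ is the area of $S$. If $\Omega=\D$ or $\Omega=\C$, then $S$ ranges over the family $\cS$ of closed discs contained in $\Omega$. For other domains, $\cS$ consists of the sets of positive area of the form
$$
\overline D\cap\{z\in\Omega:\operatorname{dist}(z,\partial\Omega)\ge\e\},
$$
where $D$ is a disc and $\e>0$. Fix $0<\theta\le1$, and let $W\ge1$ be a locally bounded Borel function. A function $F$ in the unit ball of $A^p_{W\om}$ is \emph{$\theta$-extremal} for $(S,W)$ if
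$$
G_S(F)\ge\theta\,G_S(f)\quad\text{whenever }\|f\|_{A^p_{W\om}}\le1.
$$
Such functions exist, also for $\theta=1$, by Montel's theorem and Fatou's lemma. For each pair $(S,W)$ we choose one of them, in any way, and call it $F_{S,W}$. Finally, a \emph{step weight} with centre $c$ is a function that is constant on each of the sets
$$
\{|z-c|<r_1\},\quad\{r_1\le|z-c|<r_2\},\quad\{|z-c|\ge r_2\}.
$$
We write $\cW_\tau$ for the family of step weights with values in $[1,\tau]$.

\begin{theorem}\label{th:carleson}
Let $0<p<q<\infty$, and let $M\in[0,\infty]$ be the norm of the embedding of $A^p_\om$ into $L^q(\mu)$.
\begin{itemize}
\item[\rm(a)] There exists $\tau=\tau(p,q,\theta)$ such that $\mu$ is a $q$-Carleson measure for $A^p_\om$ if and only if
$$
T=\sup\left\{\|F_{S,W}\|_{L^q(\mu)}:S\in\cS,\ W\in\cW_\tau\right\}<\infty.
$$
Moreover, $T\le M\le C(p,q,\theta)\,T$.
\item[\rm(b)] Let $p=2$, and let $K$ be the reproducing kernel of $A^2_\om$. Then $M^q$ is comparable, with constants depending only on $q$, to the supremum over all discs $D\subset\C$ of
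\begin{equation}\label{eq:kernel}
\begin{split}
&\int_{\Omega\cap D}\left(\int_{\Omega\setminus2D}|K(z,\z)|^2\,d\om(\z)\right)^{\frac q2}d\mu(z)\\
&\quad+\int_{\Omega\setminus2D}\left(\int_{\Omega\cap D}|K(z,\z)|^2\,d\om(\z)\right)^{\frac q2}d\mu(z).
\end{split}
\end{equation}
\end{itemize}
\end{theorem}

If $S$ shrinks to a point $a$, then $G_S(f)$ tends to $|f(a)|$, and for $p=2$ the maximizer of $|f(a)|$ is the normalized reproducing kernel. Part (a) is therefore a version of the reproducing kernel thesis (see \cite{PTW}) that holds for every weight. Points are replaced by discs, and the weight may be multiplied by a step function. Since $\theta$ is arbitrary, the extremal problems need only be solved up to a constant factor.

The proof has two ingredients. First, $F_{S,W}$ dominates every function of the unit ball on half of $S$. Averaging difference quotients over that half splits any $f$ into a multiple of $F_{S,W}$ and a remainder with extra decay. The estimate for the remainder is pointwise, so it does not see the weight. Second, a theorem of Grigor'yan, Netrusov and Yau~\cite{GNY} supplies an annulus that carries a definite share of $|f|^q\,d\mu$ and little of $|f|^p\,d\om$. The gap between $p$ and $q$ then allows the remainder to be absorbed. This use of $p<q$ is in the spirit of Christ and Kiselev~\cite{CK}, and \eqref{eq:kernel} resembles the two-weight conditions of Gabidzashvili and Kokilashvili~\cite{GK} for fractional integrals.

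For a general weight there is no Littlewood--Paley formula reducing derivatives to the case $n=0$. The same splitting handles them once polynomial factors are admitted. Call $f$ a \emph{test function of order $\tau$} if
$$
f(z)=(z-c)^kF_{S,V}(z),\qquad V(z)=W(z)\prod_{j=1}^d\left(1+\frac{|z-c|}{s_j}\right)^p,
$$
where $S\in\cS$, $W\in\cW_\tau$ has centre $c$, $s_j>0$, and $k,d$ are integers with $0\le k\le d\le\tau$. These functions belong to $A^p_\om$.

\begin{theorem}\label{th:derivative}
Let $0<p<q<\infty$ and $n\in\N$. There exists $\tau=\tau(p,q,n,\theta)$ such that the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] the operator $D^{(n)}:A^p_\om\to L^q(\mu)$, $D^{(n)}f=f^{(n)}$, is bounded;
\item[\rm(ii)] there is a constant $T$ such that $\|f^{(n)}\|_{L^q(\mu)}\le T\|f\|_{A^p_\om}$ for all test functions $f$ of order $\tau$.
\end{itemize}
The least such $T$ satisfies $T\le\|D^{(n)}\|\le C(p,q,n,\theta)\,T$.
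\end{theorem}

We do not characterize \eqref{eq:main} for $q\le p$, and for the weights of \cite{PR} the conditions found there are more explicit than ours. The restriction $p<q$ is, however, essential in Theorem~\ref{th:carleson}. Proposition~\ref{pr:almost} shows that for $q=p$ the test in (a) is sufficient up to an arbitrarily small loss. Proposition~\ref{pr:example} shows that both norm estimates fail for $p=q=2$.

\section{Preliminary results}

We write $D(c,s)$ for the open disc with centre $c$ and radius $s$, and $2D$ for the concentric double of a disc $D$. For $U\subset\C$ we put
$$
\|f\|_U=\left(\int_{U\cap\Omega}|f|^p\,d\om\right)^{\frac1p},\qquad
\|f\|_{L^q(\mu,U)}=\left(\int_{U\cap\Omega}|f|^q\,d\mu\right)^{\frac1q}.
$$
In a metric space $(X,d)$, an annulus and its dilate by $L\ge1$ are the sets
$$
B=\{x:\rho\le d(x,c)<r\},\qquad LB=\{x:\rho/L\le d(x,c)<Lr\},
$$
where $0\le\rho<r<\infty$. We need the following result \cite[Theorem~1.1]{GNY}.

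\begin{theoremA}
Let $X$ be a metric space in which balls are precompact and each ball can be covered by $N$ balls of half its radius. There exists $\gamma=\gamma(N)>0$ such that, for every non-atomic Radon probability measure $\nu$ on $X$ and every $k\in\N$, there are annuli $B_1,\dots,B_k$ with $\nu(B_i)\ge\gamma/k$ whose doubles $2B_i$ are pairwise disjoint.
\end{theoremA}

Applying this to $\C$ with the metric $|z-\z|^\sigma$, $0<\sigma\le1$, we may replace the factor $2$ by any larger one for Euclidean annuli. The constant $\gamma$ then depends only on that factor.

By monotone convergence, it suffices to prove the upper bounds in Theorems~\ref{th:carleson} and~\ref{th:derivative} when $\mu$ has compact support in $\Omega$. The operator norm is then finite, and we may assume that it is positive. The next lemma locates a part of this norm.

\begin{lemma}\label{le:annulus}
Let $\mu$ have compact support in $\Omega$, let $n\in\N\cup\{0\}$, and let $M>0$ be the norm of $D^{(n)}:A^p_\om\to L^q(\mu)$. For each $L\ge2$ and $m\in\N$, there exist $f$ with $\|f\|_{A^p_\om}=1$ and an annulus $B$ with positive inner radius such that
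\begin{equation}\label{eq:annulus}
\|f\|_{LB}\le L^{-m}\quad\text{and}\quad M\le C(q,L)\,L^{\frac{mp}q}\|f^{(n)}\|_{L^q(\mu,B)}.
\end{equation}
\end{lemma}

\begin{proof}
Choose $f$ of norm one with $\|f^{(n)}\|_{L^q(\mu)}\ge M/2$. Let $\nu$ be the probability measure proportional to $|f^{(n)}|^q\,d\mu$, let $k=\lceil L^{mp}\rceil$, and let $\gamma$ be the constant of Theorem~A for the factor $2L$. It suffices to find $B$ with $\nu(B)\ge\gamma/(2k)$ and $\|f\|_{LB}^p\le1/k$.

Suppose first that $\nu(\{a\})\ge\gamma/(2k)$ for some $a$. Then $\om(\{a\})=0$, and any annulus that contains $a$ and has sufficiently small radii will do.

Otherwise, by compactness, there is $\delta>0$ such that every disc of radius $2\delta$ has $\nu$-measure at most $\gamma/(2k)$. Let $\nu_*$ be the convolution of $\nu$ with normalized area on $D(0,\delta/2)$. Theorem~A gives $k$ annuli $B_i$ with $\nu_*(B_i)\ge\gamma/k$ and with the sets $2LB_i$ disjoint. Remove from $B_i$ the concentric disc of radius $\delta$. The resulting annulus $B_i'$ satisfies $\nu_*(B_i')\ge\gamma/(2k)$, and its $\delta/2$-neighbourhood lies in $2B_i'$. Hence $\nu(2B_i')\ge\gamma/(2k)$. The $k$ sets $L(2B_i')$ are disjoint, so one of them carries at most $1/k$ of the measure $|f|^p\,d\om$. Take $B=2B_i'$ for that $i$.
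\end{proof}

The only property of $\cS$ that enters the proofs is the following.

\begin{lemma}\label{le:sets}
For every disc $D$, either $|D\setminus\Omega|\ge|D|/16$, or there is $S\in\cS$ with $S\subset\overline D$ and $|S|\ge|D|/16$.
\end{lemma}

\begin{proof}
Let $D=D(c,s)$ and $\Omega=\D$. If $|c|<1-s/2$, take $S=\overline{D(c,s/2)}$. If not, then $D\setminus\D$ contains a disc of radius $s/4$. For $\Omega=\C$ take $S=\overline D$. For any other domain, let $\e\to0$ in the definition of $\cS$.
\end{proof}

\section{Extremal functions}

Throughout this section $W\ge1$ is a locally bounded Borel function. The first lemma gives domination in measure by a single function, as in Nikishin's theory~\cite{Ni}.

\begin{lemma}\label{le:domination}
There exists $\Lambda=\Lambda(p,\theta)$ such that, if $0<\|f\|_{A^p_{W\om}}\le1$ and $S\in\cS$, then $|f|\le\Lambda|F_{S,W}|$ on a subset of $S$ of area at least $|S|/2$.
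\end{lemma}

\begin{proof}
Write $F=F_{S,W}$ and $\kappa=2^{\max\{1,1/p\}}$. Since $G_S(F)\ge\theta G_S(f)>0$, the function $\log|F|$ is integrable on $S$. For each real $t$ we have $\|F+e^{it}f\|_{A^p_{W\om}}\le\kappa$, and hence
$$
\frac1{|S|}\int_S\log|F+e^{it}f|\,dA\le\log\frac\kappa\theta+\frac1{|S|}\int_S\log|F|\,dA.
$$
By Jensen's formula, the mean of $\log|F+e^{it}f|$ over $t\in[0,2\pi]$ is $\log\max\{|F|,|f|\}$. Therefore
$$
\frac1{|S|}\int_S\log^+\left|\frac fF\right|dA\le\log\frac\kappa\theta,
$$
and the assertion holds with $\Lambda=(\kappa/\theta)^2$.
\end{proof}

The next lemma takes the place of the maximal function estimates available for regular weights. It is an averaged division by $z-\z$, related to Vitushkin's localization operator~\cite{Vi}.

\begin{lemma}\label{le:division}
Let $c\in\C$, $s>0$ and $\|f\|_{A^p_{W\om}}\le1$. Then
\begin{equation}\label{eq:division}
f(z)=\beta F(z)+g_0(z)+\frac{z-c}s\,g_1(z),\quad z\in\Omega,
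\end{equation}
where $|\beta|\le C$, the function $F$ is either $0$ or $F_{S,W}$ for some $S\in\cS$, and $g_0,g_1$ are analytic in $\Omega$ with
\begin{equation}\label{eq:decay}
|g_0(z)|+|g_1(z)|\le\frac{Cs}{s+|z-c|}\left(|f(z)|+|F(z)|\right),\quad z\in\Omega.
\end{equation}
The constant $C$ depends only on $p$ and $\theta$.
\end{lemma}

\begin{proof}
We may assume $f\not\equiv0$. Apply Lemma~\ref{le:sets} to $D=D(c,s)$. In the first case put $E=D\setminus\Omega$, $F=0$ and $b=0$. In the second put $F=F_{S,W}$,
$$
E=\{\z\in S:F(\z)\ne0,\ |f(\z)|\le\Lambda|F(\z)|\},
$$
and $b=f/F$ on $E$. In both cases $E\subset\overline D$ and $|b|\le\Lambda$, and $|E|\ge|D|/32$ by Lemma~\ref{le:domination}. The functions
$$
R_\z(z)=\frac{f(z)-b(\z)F(z)}{z-\z},\quad\z\in E,
$$
are analytic in $\Omega$ and locally bounded there, uniformly in $\z$. Define
$$
\beta=\frac1{|E|}\int_Eb\,dA,\quad
g_0=\frac1{|E|}\int_E(c-\z)R_\z\,dA(\z),\quad
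g_1=\frac s{|E|}\int_ER_\z\,dA(\z).
$$
Averaging the identity $(z-\z)R_\z(z)=f(z)-b(\z)F(z)$ over $E$ gives \eqref{eq:division}. The estimate \eqref{eq:decay} follows from
\begin{equation}\label{eq:mean}
\frac1{|D|}\int_D\frac{dA(\z)}{|z-\z|}\le\frac C{s+|z-c|},\quad z\in\C.\qedhere
\end{equation}
\end{proof}

\section{Carleson measures for $A^p_\om$}

\subsection{Case $0<p<q<\infty$}

\begin{proof}[Proof of Theorem~\ref{th:carleson}\textup{(a)}]
Since $W\ge1$, each $F_{S,W}$ lies in the unit ball of $A^p_\om$, and so $T\le M$.

For the converse, let $\mu$ have compact support. Let $L\ge2$ and $m\in\N$ be fixed later, and put $\tau=L^{mp}$. Let $B=\{\rho\le|z-c|<r\}$ be the annulus of Lemma~\ref{le:annulus}. After a translation, $c=0$. Split the plane into
$$
U_0=\{|z|<\rho/L\},\quad U_1=LB,\quad U_2=\{|z|\ge Lr\},
$$
and define
$$
N(x_0,x_1,x_2)=\sup\left\{\|f\|_{L^q(\mu,B)}:f\in A^p_\om,\ \|f\|_{U_i}\le x_i\text{ for }i=0,1,2\right\}.
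$$
We claim that for $x_0,x_1,x_2\in[L^{-m},1]$,
\begin{align}
N(x_0,x_1,x_2)&\le C_1\left(T+N(x_0,x_1,x_2/L)\right),\label{eq:outer}\\
N(x_0,x_1,x_2)&\le C_1\left(T+N(x_0/L,x_1,x_2)\right),\label{eq:inner}
\end{align}
where $C_1\ge1$ depends only on $p$, $q$ and $\theta$. In particular, $C_1$ is independent of $L$ and $m$.

Let $\|f\|_{U_i}\le x_i$ for each $i$, and let $W=x_i^{-p}$ on $U_i$. Then $W\in\cW_\tau$, and Lemma~\ref{le:division} applies to $3^{-1/p}f$. The function $F$ that it provides satisfies $\|F\|_{U_i}\le x_i$ and $\|F\|_{L^q(\mu)}\le T$.

First take $s=r$. Since $|z|<r$ on $B$, we have $|f|\le C(|F|+|g_0|+|g_1|)$ there. By \eqref{eq:decay}, for $k=0,1$,
$$
\|g_k\|_{U_0}\le Cx_0,\quad\|g_k\|_{U_1}\le Cx_1,\quad\|g_k\|_{U_2}\le Cx_2/L.
$$
This proves \eqref{eq:outer}. Next take $s=\rho$ and put $h_k(z)=zg_k(z)/\rho$. Since $|z|\ge\rho$ on $B$, we have $|f|\le C(|F|+|h_0|+|h_1|)$ there. By \eqref{eq:decay},
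$$
|h_k(z)|\le\frac{C|z|}{\rho+|z|}\left(|f(z)|+|F(z)|\right),\quad z\in\Omega.
$$
Now the factor $1/L$ is gained on $U_0$, and \eqref{eq:inner} follows.

Applying each of \eqref{eq:outer} and \eqref{eq:inner} $m$ times, we get
\begin{align*}
N(1,L^{-m},1)&\le C_1^{2m}\left(2mT+N(L^{-m},L^{-m},L^{-m})\right)\\
&\le C_1^{2m}\left(2mT+3^{\frac1p}L^{-m}M\right).
\end{align*}
The function in Lemma~\ref{le:annulus} competes in the supremum defining $N(1,L^{-m},1)$. Hence \eqref{eq:annulus} yields
$$
M\le C(p,q,L)\left(C_1^2L^{\frac pq-1}\right)^mM+C(p,q,\theta,L,m)\,T.
$$
Since $p<q$, we can fix $L$ so that $C_1^2L^{p/q-1}\le1/2$. We then fix $m$ so that the coefficient of $M$ on the right is at most $1/2$. As $M$ is finite, $M\le C(p,q,\theta)T$.
\end{proof}

\subsection{Case $p=2<q<\infty$}

The necessity of the kernel condition comes from an off-diagonal estimate that does not depend on the weight. It belongs to the circle of ideas around the Berger--Shaw theorem~\cite{BS}. For polynomials on the real line, compare \cite[Proposition~4.4]{BD}.

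\begin{lemma}\label{le:chordal}
The reproducing kernel $K$ of $A^2_\om$ satisfies
\begin{equation}\label{eq:chordal}
\iint\frac{|z-\z|^2}{(1+|z|^2)(1+|\z|^2)}\,|K(z,\z)|^2\,d\om(z)\,d\om(\z)\le1.
\end{equation}
\end{lemma}

\begin{proof}
Consider first, in place of $A^2_\om$, the space $H$ of polynomials of degree less than $N$, where $\om$ is a finite measure whose support is compact and infinite. Let $Y$ be the positive operator on $H\oplus H$ with the quadratic form
$$
(f,g)\mapsto\int\frac{|f(z)+zg(z)|^2}{1+|z|^2}\,d\om(z).
$$
Then $\tr Y=N$. The rank of $Y$ is at most $N+1$, because $f+zg$ has degree at most $N$. Therefore $\tr Y^2\ge N^2/(N+1)$. On the other hand, $Y$ is the integral of the rank one operators $v_z\otimes v_z$, where $v_z=(1+|z|^2)^{-1/2}(K(\cdot,z),\overline zK(\cdot,z))$. Thus
$$
\tr Y^2=\iint\frac{|1+z\overline\z|^2}{(1+|z|^2)(1+|\z|^2)}\,|K(z,\z)|^2\,d\om(z)\,d\om(\z).
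$$
Since $\iint|K|^2\,d\om\,d\om=N$, the left-hand side of \eqref{eq:chordal} equals $N-\tr Y^2$, which is less than $1$. Replacing $\om$ by $|Q|^{-2}\om$, we get the same bound for the spaces $\{f/Q:\deg f<N\}$, where $Q$ is a polynomial without zeros on the support of $\om$.

We pass to $A^2_\om$ by Fatou's lemma. Let $v(z)=e^{-|z|^2}/(1+K(z,z))$. Adding $\e v\,dA$ to $\om$ does not change the space, and changes the norm by a factor that tends uniformly to $1$ as $\e\to0$. Hence the kernels converge, and we may assume that $\om$ dominates a positive continuous weight.

Exhaust $\Omega$ by an increasing sequence of relatively compact open sets $\Omega_j$. Let $H_j$ be the closure in $L^2(\Omega_j,\om)$ of the rational functions with poles off $\overline{\Omega_j}$. This is a space of analytic functions on $\Omega_j$, and it is the closure of an increasing union of spaces of the type just considered. So its kernel $K_j$ satisfies \eqref{eq:chordal} on $\Omega_j$.

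By Runge's theorem, $H_j$ contains the restrictions of the functions in $A^2_\om$, and hence $K_j(\z,\z)\ge K(\z,\z)$. By the mean value property, the functions $K_j(\cdot,\z)$ form a normal family. Any limit $g$ satisfies $\|g\|_{A^2_\om}^2\le g(\z)$ and $g(\z)\ge K(\z,\z)$, so that
$$
\|g-K(\cdot,\z)\|_{A^2_\om}^2=\|g\|_{A^2_\om}^2-2g(\z)+K(\z,\z)\le0.
$$
Thus $K_j\to K$ pointwise, and \eqref{eq:chordal} follows.
\end{proof}

Let $P_\om$ be the orthogonal projection of $L^2(\om)$ onto $A^2_\om$. For a disc $D=D(c,s)$, let $\phi_D$ equal $1$ on $D$, vanish off $2D$, and be linear in $|z-c|$ in between. If $D=\D$, then $|\phi_D(z)-\phi_D(\z)|^2$ is at most a constant times the quotient in \eqref{eq:chordal}. Lemma~\ref{le:chordal} and an affine change of variable therefore give the Hilbert--Schmidt estimate
\begin{equation}\label{eq:HS}
\|\phi_DP_\om-P_\om\phi_D\|_{\rm HS}\le C
\end{equation}
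for every disc $D$, with an absolute constant $C$.

\begin{proof}[Proof of Theorem~\ref{th:carleson}\textup{(b)}]
Denote the supremum of \eqref{eq:kernel} by $J^q$. To bound $M$, let $\mu$ have compact support, and take $f$ and $B$ from Lemma~\ref{le:annulus} with $L=2$. Write
$$
f=P_\om(\chi_{2B}f)+P_\om(\chi_{\Omega\setminus2B}f).
$$
The first term has $L^q(\mu)$-norm at most $2^{-m}M$. The complement of $2B$ consists of a disc and the exterior of a disc. So the Cauchy--Schwarz inequality bounds the $L^q(\mu,B)$-norm of the second term by $2J$. Hence
$$
M\le C(q)\,2^{\frac{2m}q}\left(2^{-m}M+2J\right),
$$
and a large $m=m(q)$ gives $M\le C(q)J$.

Conversely, let $0<M<\infty$. Let $(\phi,U)$ be either $(\phi_D,\Omega\setminus2D)$ or $(1-\phi_D,\Omega\cap D)$, so that $\phi=0$ on $U$. By duality in $L^{q/2}(\mu)$, it suffices to prove that
\begin{equation}\label{eq:dual}
\int_\Omega\phi(z)^2\int_U|K(z,\z)|^2\,d\om(\z)\,d\nu(z)\le CM^2
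\end{equation}
whenever $\nu=h\mu$, where $h\ge0$ is bounded and has norm at most one in $L^{q/(q-2)}(\mu)$. By H\"older's inequality, $\|f\|_{L^2(\nu)}\le M\|f\|_{A^2_\om}$. Put $\lambda=\om+M^{-2}\nu$. Then $A^2_\lambda=A^2_\om$ and $\|f\|_{A^2_\lambda}^2\le2\|f\|_{A^2_\om}^2$.

Let $u\in L^2(\om)$ vanish off $U$, and put $f=P_\om u$. Write $\phi f=g+e$, where
$$
g=P_\lambda(\phi f),\qquad e=(\phi P_\lambda-P_\lambda\phi)f.
$$
Since $\phi u=0$, we have
$$
g=P_\om g=P_\om(\phi P_\om-P_\om\phi)u-P_\om e.
$$
Therefore
\begin{align*}
\|\phi f\|_{L^2(\nu)}&\le M\|g\|_{A^2_\om}+M\|e\|_{L^2(\lambda)}\\
&\le M\|(\phi P_\om-P_\om\phi)u\|_{L^2(\om)}+2M\|(\phi P_\lambda-P_\lambda\phi)P_\om u\|_{L^2(\lambda)}.
\end{align*}
Square this and sum over an orthonormal basis of $L^2(U,\om)$. The left-hand side becomes that of \eqref{eq:dual}. The right-hand side is at most $CM^2$, by \eqref{eq:HS} applied to $\om$ and to $\lambda$.
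\end{proof}

\subsection{Case $q=p$}

Let $k_p(z)=\sup\{|f(z)|^p:\|f\|_{A^p_\om}\le1\}$. This function is continuous by equicontinuity of the unit ball. It is positive because a zero of a function in $A^p_\om$ can be divided out. Boundedness of the functions $F_{S,W}$ in $L^p(\mu)$ is clearly necessary for $\mu$ to be a $p$-Carleson measure. It is almost sufficient.

\begin{proposition}\label{pr:almost}
Let $0<p<\infty$ and $1<s<\infty$, and let $\tau$ be the constant of Theorem~\ref{th:carleson}\textup{(a)} for $q=ps/(s-1)$. If $\|F_{S,W}\|_{L^p(\mu)}\le1$ for all $S\in\cS$ and $W\in\cW_\tau$, then
$$
\int_\Omega|f|^pv\,d\mu\le C(p,s,\theta)\left(\int_\Omega v^sk_p\,d\mu\right)^{\frac1s}\|f\|_{A^p_\om}^p
$$
for all $f\in A^p_\om$ and all Borel functions $v\ge0$.
\end{proposition}

\begin{proof}
Let $d\mu'=k_p^{1-q/p}\,d\mu$. Since $|F_{S,W}|^p\le k_p$, we have $\|F_{S,W}\|_{L^q(\mu')}\le1$. By Theorem~\ref{th:carleson}(a), $\|f\|_{L^q(\mu')}\le C\|f\|_{A^p_\om}$. Now apply H\"older's inequality to the product $(|f|^pk_p^{-1/s})(vk_p^{1/s})$.
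\end{proof}

For instance, let $\Omega=\D$, let $\mu$ be finite, and suppose that $k_p(z)$ grows at most like a power of $1/(1-|z|)$. If the functions $F_{S,W}$ are bounded in $L^p(\mu)$ for all step weights $W\ge1$, then $(1-|z|)^\e\,d\mu$ is a $p$-Carleson measure for every $\e>0$.

Some loss is unavoidable. The example below comes from a two-weight inequality for the Cauchy transform, as does the counterexample of Nazarov and Volberg~\cite{NV} to the reproducing kernel thesis in model spaces.

\begin{proposition}\label{pr:example}
Let $\Omega=\C$ and $p=q=2$. There are absolute constants $\theta>0$ and $C$ with the following property. For all $\tau\ge1$ and $R>0$ there exist $\om$ and $\mu$ such that the embedding of $A^2_\om$ into $L^2(\mu)$ has norm at least $R$, although
\begin{itemize}
\item[\rm(i)] the $\theta$-extremal functions can be chosen so that $\|F_{S,W}\|_{L^2(\mu)}\le C$ for all $S\in\cS$ and $W\in\cW_\tau$;
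\item[\rm(ii)] the quantity \eqref{eq:kernel} is at most $C$ for every disc $D$;
\item[\rm(iii)] the normalized reproducing kernels have $L^2(\mu)$-norm at most $C$.
\end{itemize}
\end{proposition}

\begin{proof}
In this proof $\lesssim$ and $\asymp$ denote inequalities with absolute constants. Regard $\N$ as a binary tree in which $j$ has the children $2j$ and $2j+1$, and write $i\wedge j$ for the last common ancestor of $i$ and $j$. Put
$$
\ell_j=10^{-3^j},\quad c_1=0,\quad c_{2j}=c_j-\ell_j,\quad c_{2j+1}=c_j+\ell_j,
$$
and let $x_j=c_j+\sqrt{-1}\,\ell_j$ and $a_j=\sqrt j\,\ell_j$. Then $|x_i-x_j|\asymp\ell_{i\wedge j}$ for $i\ne j$.

Let $N+1$ be a large power of $2$, and let $\nu$ be the uniform probability measure on the leaves $c_{N+1},\dots,c_{2N+1}$. From now on $1\le j\le N$. The leaves descending from $j$ have total mass $\asymp1/j$, and their distance from $x_j$ is $\asymp\ell_j$. The other leaves are at distance $\gtrsim\ell_{j-1}$ from $x_j$. Define
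$$
Q(z)=\prod_j(z-x_j),\quad e_j(z)=\frac{a_jQ(z)}{z-x_j},\quad
\om_0=\sum_j\frac{\delta_{x_j}}{|a_jQ'(x_j)|^2},\quad\mu=|Q|^{-2}\nu,
$$
and let $\om=\om_0+\e(1+|z|)^{-2N-1}\,dA$. Then $A^2_\om$ consists of the polynomials of degree less than $N$. The functions $e_j$ form a basis of this space, orthonormal in $L^2(\om_0)$, and
\begin{equation}\label{eq:ej}
\|e_j\|_{L^2(\mu)}^2=j\ell_j^2\int\frac{d\nu(x)}{|x-x_j|^2}\lesssim1.
\end{equation}
As $\e\to0$, the norm and the kernel of $A^2_\om$ converge to those defined by $\om_0$. It is thus enough to verify (ii), (iii) and the lower bound for $\om_0$.

For $f=\sum_jj^{-1/2}e_j$ we have $\|f\|_{L^2(\om_0)}^2\asymp\log(N+1)$, while
$$
\|f\|_{L^2(\mu)}\ge\int\operatorname{Im}\frac fQ\,d\nu=\sum_j\int\frac{\ell_j^2\,d\nu(x)}{|x-x_j|^2}\gtrsim\log(N+1).
$$
Hence the norm of the embedding exceeds $R$ if $N$ is large.

For $c\in\C$ and $s>0$, let $y_j=a_j/(s+|c-x_j|)$. We claim that
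\begin{equation}\label{eq:lacunary}
\sum_{j\in I}y_j\lesssim\max_{j\in I}y_j\quad\text{for every nonempty }I\subset\{1,\dots,N\}.
\end{equation}
Let $x_{j_0}$ be a point nearest to $c$ among the $x_j$, and put $d=s+|c-x_{j_0}|$. For $j\ne j_0$ we have $s+|c-x_j|\asymp\max\{d,\ell_{j\wedge j_0}\}$. So the indices fall into three classes. In the first, $y_j\asymp a_j/d$. In the second, $j$ is an ancestor of $j_0$ and $y_j\asymp\sqrt j$. In the third, $y_j\asymp a_j/\ell_i$ for some $i<j$, and this number lies in $[a_j,a_j/\ell_{j-1}]$. Since $a_{j+1}/\ell_j\le a_j/2$, the comparison values in each class form a lacunary sequence. This proves \eqref{eq:lacunary}.

The kernel at a point $c$ is $\sum_j\overline{e_j(c)}e_j$. Letting $s\to0$ in \eqref{eq:lacunary} gives $\sum_j|e_j(c)|\lesssim\max_j|e_j(c)|$, and (iii) follows from \eqref{eq:ej}.

Let $D=D(c,s)$. The first term of \eqref{eq:kernel} is
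$$
\sum_{x_j\notin2D}\int_D|e_j|^2\,d\mu\asymp\nu(D)\sum_{x_j\notin2D}y_j^2,
$$
and the second is
$$
\sum_{x_j\in D}\int_{\C\setminus2D}|e_j|^2\,d\mu\asymp\sum_{x_j\in D}a_j^2\int_{\C\setminus2D}\frac{d\nu(x)}{|x-c|^2}.
$$
Each sum is comparable to its largest term, by \eqref{eq:lacunary} and by the lacunarity of $(a_j)$ respectively. Thus \eqref{eq:ej} gives (ii).

Finally, let $S=\overline{D(c,s)}$ and $W\in\cW_\tau$, and write $w_j=W(x_j)^{-1/2}$. A function in the unit ball of $A^2_{W\om}$ has the form $f=\sum_jb_je_j$ with $|b_j|\le w_j$. Use the inequality between the geometric and arithmetic means, then \eqref{eq:mean}, and then \eqref{eq:lacunary} for each of the at most three values of $w_j$. This gives
$$
G_S(f)\lesssim G_S(Q)\sum_jw_jy_j\lesssim G_S(Q)\max_jw_jy_j\le\max_jG_S(w_je_j).
$$
If $\e$ is small in terms of $N$ and $\tau$, each $w_je_j/2$ lies in the unit ball of $A^2_{W\om}$. One of these functions is therefore $\theta$-extremal with an absolute $\theta$, and (i) follows from \eqref{eq:ej}.
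\end{proof}

\section{Differentiation operators from $A^p_\om$ to $L^q(\mu)$}

In the proof of Theorem~\ref{th:carleson}(a) we discarded the factor $(z-c)/s$ in \eqref{eq:division}. For derivatives we keep it, and record the decay of the remainders in the weight.

\begin{proof}[Proof of Theorem~\ref{th:derivative}]
Only the estimate of $M=\|D^{(n)}\|$ by $T$ needs proof, and we may assume that $\mu$ has compact support. Let $L\ge2$ and $m\ge n$, and put $\tau=\max\{2m,L^{mp}\}$. Take $f$ and $B=\{\rho\le|z|<r\}$ from Lemma~\ref{le:annulus}, after a translation. Below, $C$ depends only on $p$, $q$, $n$ and $\theta$.

Let $W=L^{mp}$ on $LB$ and $W=1$ elsewhere, and define
$$
V_{i,j}(z)=W(z)\left(1+\frac{|z|}r\right)^{ip}\left(1+\frac{|z|}\rho\right)^{jp},\quad0\le i,j\le m.
$$
Write $\|\cdot\|_{i,j}$ for the norm in $A^p_{V_{i,j}\om}$. By \eqref{eq:annulus}, $\|f\|_{0,0}^p\le2$.

Let $\|g\|_{i,j}\le1$. Lemma~\ref{le:division} with $s=r$ gives
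$$
g=\beta F+g_0+\frac zr\,g_1,\qquad\|g_0\|_{i+1,j}+\|g_1\|_{i+1,j}\le C,
$$
where $|\beta|\le C$ and $F$ is $0$ or $F_{S,V_{i,j}}$. With $s=\rho$ we obtain the analogous formula, with $z/\rho$ in place of $z/r$ and with $j$ raised instead of $i$. Moreover, if $a\le i$ and $b\le j$, then $(z/r)^a(z/\rho)^bF$ is a constant multiple of a test function of order $\tau$, and its norm in $A^p_\om$ is at most $1$.

Starting from $f$, divide all remainders $m$ times with $s=r$ and then $m$ times with $s=\rho$. This writes $f$ as the sum of at most $4^m$ multiples of test functions, each of norm at most $C^m$ in $A^p_\om$, and of $4^m$ terms of the form
$$
R(z)=\left(\frac zr\right)^a\left(\frac z\rho\right)^bg(z),\qquad0\le a,b\le m,\quad\|g\|_{m,m}\le C^m.
$$
The test functions contribute at most $C^mT$ to $\|f^{(n)}\|_{L^q(\mu,B)}$.

To estimate $R$, put $u=z/r$, $v=\rho/z$ and $h=(z/\rho)^mg$. Then $R=u^av^{m-b}h$, and $|u|,|v|\le1$ on $B$. Fix $z_0\in B\cap\Omega$. Expanding in powers of $u-u(z_0)$ shows that $u^a$ agrees to order $n$ at $z_0$ with a polynomial in $u$ of degree at most $n$. The absolute values of the coefficients of this polynomial add up to at most $\sum_k\binom ak2^k\le3^m$. The same holds for $v^{m-b}$. Consequently,
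\begin{equation}\label{eq:jet}
|R^{(n)}(z_0)|\le9^m\max_{0\le k,l\le n}\left|(u^kv^lh)^{(n)}(z_0)\right|.
\end{equation}
Since $m\ge n$, the functions $u^kv^lh=(z/r)^k(z/\rho)^{m-l}g$ are analytic in $\Omega$. Furthermore,
$$
\left|\frac zr\right|^k\left|\frac z\rho\right|^{m-l}\le L^{n-m}\,V_{m,m}(z)^{\frac1p},\quad z\in\C.
$$
Indeed, on $LB$ this follows from $W^{1/p}=L^m$. For $|z|\ge Lr$ it follows from $|z/r|^k\le L^{n-m}|z/r|^m$. For $|z|<\rho/L$ it follows from $|z/\rho|^{m-l}\le L^{n-m}$. Hence $\|u^kv^lh\|_{A^p_\om}\le C^mL^{n-m}$, and \eqref{eq:jet} gives
$$
\|R^{(n)}\|_{L^q(\mu,B)}\le C^mL^{n-m}M.
$$

Adding up all the terms, we find $C_2=C_2(p,q,n,\theta)$ such that
$$
\|f^{(n)}\|_{L^q(\mu,B)}\le C_2^m\left(T+L^{n-m}M\right).
$$
Together with \eqref{eq:annulus}, this yields
$$
M\le C(q,L)\,L^n\left(C_2L^{\frac pq-1}\right)^mM+C(q,L)\left(C_2L^{\frac pq}\right)^mT.
$$
Fix $L$ so that $C_2L^{p/q-1}\le1/2$, and then $m$ so that the first term is at most $M/2$. The theorem follows.
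\end{proof}

Since the constants do not depend on $\mu$, the same families describe compactness. Let $(E_j)$ be a compact exhaustion of $\Omega$. For $p<q$, the operator $D^{(n)}:A^p_\om\to L^q(\mu)$ is compact if and only if
$$
\|f^{(n)}\|_{L^q(\mu,\Omega\setminus E_j)}\to0,\quad j\to\infty,
$$
uniformly over the test functions normalized in $A^p_\om$, or over the functions $F_{S,W}$ of Theorem~\ref{th:carleson}(a) if $n=0$. Necessity holds because relatively compact subsets of $L^q(\mu)$ have uniformly small tails. For sufficiency, apply the theorems to the restriction of $\mu$ to $\Omega\setminus E_j$, and note that $D^{(n)}:A^p_\om\to L^q(\mu,E_j)$ is compact by Montel's theorem.

\end{document}
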